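\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\paren}[1]{\left( #1 \right)}
\newcommand{\abs}[1]{\left| #1 \right|}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\summod}[1]{\,(\mathrm{mod}\,#1)}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title[Sums of $SL(3,\Z)$ Kloosterman sums with arbitrary weights]{Sums of $SL(3,\Z)$ Kloosterman sums with arbitrary weights on one modulus}
\author{Claude}
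\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Buttcane's arithmetic Kuznetsov formula gives cancellation among the long-element $SL(3,\Z)$ Kloosterman sums when both moduli are summed against a smooth weight.
We show that the sum over the larger modulus $c_2$ already cancels by itself, on average over $c_1$, and that it does so inside the residue classes modulo $c_1$.
The smaller modulus may therefore carry arbitrary bounded weights, and in particular may be restricted to primes.
The saving is a power whenever $\log c_2/\log c_1$ is greater than $1$ and bounded away from $1$ and $2$.
For moduli of equal size we obtain cancellation for most values of $c_1$.
The proof identifies a variance of classical Kloosterman sums with an average of $GL(3)$ Kloosterman sums of large level, for which we prove a form of Buttcane's bound that improves as the level grows.
\end{abstract}

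\maketitle

\section{Introduction}

The classical Kloosterman sum
\[ S(m,n;c)=\sum_{x\bar{x}\equiv 1\summod{c}} e\paren{\frac{mx+n\bar{x}}{c}}, \qquad e(t)=e^{2\pi i t}, \]
satisfies Weil's bound $\abs{S(m,n;c)}\le \tau(c)(m,n,c)^{1/2}c^{1/2}$.
Kuznetsov \cite{Kuz} proved that there is further cancellation when one sums over the modulus.
His theorem was extended to moduli in arithmetic progressions by Blomer and Mili\'cevi\'c \cite{BM} and by Steiner \cite{Steiner}, among others.

On $SL(3,\Z)$ the corresponding object is the long-element sum $S_{w_l}(\psi_m,\psi_n,c)$ of Bump, Friedberg and Goldfeld \cite{BFG}, whose definition is recalled in Section \ref{sect:Results}.
It has two moduli $c\in\N^2$ and indices $m,n\in\Z^2$.
We always assume $m_1m_2n_1n_2\ne0$, with no condition on the signs.
Stevens \cite{Stevens} proved
\begin{align}
\label{eq:Stevens}
	S_{w_l}(\psi_m,\psi_n,c)\ll_{m,n,\epsilon}(c_1,c_2)^{\frac12}(c_1c_2)^{\frac12+\epsilon},
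\end{align}
and cancellation over the moduli was first obtained by Buttcane \cite{Bu0}.
His arithmetic Kuznetsov formula, proved for one choice of signs in \cite{Bu1} and for all signs in \cite{Bu2}, gives the following.
Throughout the paper, $\theta=\frac{5}{14}$ and $\vartheta=\frac{7}{64}$ are the Kim--Sarnak exponents \cite{KS} for $GL(3)$ and $GL(2)$.

\begin{thm}[Buttcane]
\label{thm:Buttcane}
If $f\in C_c^\infty((\R^+)^2)$ and $X_1^2X_2,X_1X_2^2>1$, then
\[ \sum_{c\in\N^2}\frac{S_{w_l}(\psi_m,\psi_n,c)}{c_1c_2}f\paren{\tfrac{X_1c_2}{c_1^2},\tfrac{X_2c_1}{c_2^2}}\ll_{m,n,f,\epsilon}(X_1X_2)^{\theta+\epsilon}+X_1^{-1-\epsilon}+X_2^{-1-\epsilon}. \]
\end{thm}

Here $c_i\asymp C_i$ with $X_1=C_1^2/C_2$ and $X_2=C_2^2/C_1$, and the bound to beat is $(C_1C_2)^{\frac12+\epsilon}$, which follows from \eqref{eq:Stevens}.
The method needs a smooth weight in both moduli.
Our purpose is to remove this hypothesis for the smaller modulus, which by symmetry we take to be $c_1$.

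By a \emph{test function} we mean a smooth real function $W$, supported in $[\frac12,2]$, whose derivatives of order at most $16$ are bounded by $1$.
Put
\[ \cA(C_1,C_2)=\sum_{C_1\le c_1\le 2C_1}\ \sum_{r\summod{c_1}}\Biggl|\sum_{c_2\equiv r\summod{c_1}}\frac{S_{w_l}(\psi_m,\psi_n,c)}{c_1c_2}W\paren{\frac{c_2}{C_2}}\Biggr|. \]
This dominates the sum with any weight of absolute value at most $1$ that depends on $c_1$ and on $c_2$ modulo $c_1$.

\begin{thm}
\label{thm:Main}
For $1\le C_1\le C_2$ and any test function $W$,
\[ \cA(C_1,C_2)\ll_{m,n,\epsilon}(C_1C_2)^{\frac12+\epsilon}\times
\begin{cases}
	(C_1/C_2)^{\frac12}+(C_2/C_1^2)^{\frac17} & \text{if } C_2\le C_1^2,\\[2pt]
	(C_1^2/C_2)^{\frac{9}{32}} & \text{if } C_2\ge C_1^2.
\end{cases} \]
\end{thm}

The inner sums have about $C_2/C_1$ terms.
For $C_2\le C_1^{11/9}$ the saving is $(C_1/C_2)^{1/2}$, so in that range we have full square-root cancellation in the residue classes, on average and unconditionally.
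The smoothing in $c_2$ can also be removed.

\begin{cor}
\label{cor:Primes}
For each $\delta>0$ there is $\eta>0$ with the following property.
If $x\ge1$ and either $x^{1+\delta}\le y\le x^{2-\delta}$ or $y\ge x^{2+\delta}$, then
\[ \sum_{c_1\le x}\Bigl|\sum_{c_2\le y}S_{w_l}(\psi_m,\psi_n,c)\Bigr|\ll_{m,n,\delta}x^{\frac32}y^{\frac32-\eta}. \]
In particular, the sum over primes $c_1\le x$ and integers $c_2\le y$ satisfies this bound.
\end{cor}

When $C_2\asymp C_1$, each inner sum in $\cA$ has $O(1)$ terms, and there is no cancellation to detect inside the classes.
The complete sum over $c_2$ still cancels for most $c_1$.

\begin{thm}
\label{thm:Balanced}
There is an absolute $\eta_0>0$ such that the following holds.
Let $0<\eta<\eta_0$, let $C_1\le C_2\le C_1^{3/2}$ with $C_1$ large in terms of $m,n,\eta$, and let $W$ be a test function.
Then
\[ \Bigl|\sum_{c_2}S_{w_l}(\psi_m,\psi_n,c)W(c_2/C_2)\Bigr|\le C_1^{\frac12}C_2^{\frac32-\eta} \]
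for all but $O(\eta C_1)$ integers $c_1\in[C_1,2C_1]$, with an absolute implied constant.
\end{thm}

One would like a power saving in Theorem \ref{thm:Main} for all $C_2\ge C_1^{1+\delta}$.
We fall short of this at the single exponent $C_2=C_1^{2+o(1)}$, where both of our estimates become trivial.
An average over one index, of length any small power of $C_1$, closes the gap.

\begin{thm}
\label{thm:Wall}
For $1\le M\le C_1\le C_2$ and any test function $W$,
\[ \frac1M\sum_{0<\abs{m_2}\le M}\cA(C_1,C_2)\ll_{m_1,n,\epsilon}(C_1C_2)^{\frac12+\epsilon}\paren{\frac{C_1^2}{M^{1/2}C_2}}^{\frac{9}{32}}. \]
\end{thm}

We do not lower the exponent $\theta$, and for smooth weights and moduli of comparable size Theorem \ref{thm:Buttcane} gives the larger saving.
Theorem \ref{thm:Level} below extends it, for $X_1,X_2\ge1$, to congruence subgroups, with a bound that decreases with the level.

To describe the method, suppose the moduli are coprime and ignore the indices.
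The long-element sum is then $S(1,c;q)S(1,q;c)$ with $q=c_1$ and $c=c_2$.
The first factor is constant on the classes modulo $q$, so Cauchy's inequality leaves the products $S(1,q;c)S(1,q;c')$ with $c'-c=jq$.
As in Hooley's work \cite{Hooley} on the Barban--Davenport--Halberstam theorem, we eliminate $q$ in favor of $j$.
The main observation is that
\[ j\,S\paren{1,\tfrac{c'-c}{j};c}S\paren{1,\tfrac{c'-c}{j};c'} \]
is one of the pieces, in the decomposition of K{\i}ral and Nakasuji \cite{KN}, of a long-element sum of level $j$ with moduli $(jc',-jc)$.
These new moduli have the same size and smooth weights, so the spectral theory of $GL(3)$ applies to them.
This succeeds while $j$ is smaller than $q$.
When $j$ is larger than $q$, we use the spectral theory of $GL(2)$ at level $q$ instead.
The use of $GL(2)$ for moduli that are far apart was suggested in \cite{Bu2}.

\section{Results}
\label{sect:Results}

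Let $U$ be the group of upper-triangular unipotent matrices in $SL(3,\R)$, and let $\psi_m(u)=e(m_1u_{23}+m_2u_{12})$.
A matrix $\gamma$ in the big Bruhat cell is uniquely of the form $uw_cu'$ with $u,u'\in U$ and
\[ w_c=\begin{pmatrix}&&1/c_2\\&-c_2/c_1\\c_1\end{pmatrix},\qquad c_1=\gamma_{31},\quad c_2=\gamma_{21}\gamma_{32}-\gamma_{22}\gamma_{31}. \]
For $k\mid N$ and $(y,k)=1$, let
\[ \Gamma_{N,k,y}=\{\gamma\in SL(3,\Z): \gamma_{31}\equiv\gamma_{32}\equiv0\summod{N},\ \gamma_{33}\equiv y\summod{k}\}. \]
These sets are the cosets of the normal subgroup $\Gamma_{N,k,1}$ of $\Gamma_0(N)=\Gamma_{N,1,1}$.
For non-zero integers $c_1,c_2$, define
\[ S_{N,k,y}(m,n;c)=\sum_{uw_cu'\in U(\Z)\backslash\Gamma_{N,k,y}/U(\Z)}\psi_m(u)\psi_n(u'). \]
The sum of \cite{Bu1,Bu2} is $S_{w_l}(\psi_m,\psi_n,c)=S_{1,1,1}(m,n;-c)$.

\subsection{Smooth sums on congruence subgroups}
We need weights that confine $c_1/c_2$ to a short interval.
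Fix $B\ge10$, on which implied constants may depend.
For $T\ge1$, call a function $\Phi$ on $\R^2$ \emph{$T$-admissible} if it vanishes outside $[1/B,B]^2$ and
\[ \Phi(t_1,t_2)=\Phi_0(t_1,T(t_2-t_1)), \]
where $\Phi_0$ is smooth, is supported in $[-B,B]^2$, and has derivatives of order at most $16$ bounded by $B$.

\begin{thm}
\label{thm:Level}
Let $C_1,C_2$ be non-zero real numbers with $C_1^2\ge\abs{C_2}$ and $C_2^2\ge\abs{C_1}$, and let $\Phi$ be $T$-admissible.
Then
\[ \sum_{c}\frac{S_{N,k,y}(m,n;c)}{\abs{C_1C_2}}\Phi\paren{\frac{c_1}{C_1},\frac{c_2}{C_2}}\ll_{m,n,\epsilon}\abs{C_1C_2}^{\epsilon}\,T^{\frac{5-3\theta}{2}}\paren{1+\frac{\abs{C_1C_2}}{(N^2kT^2)^2}}^{\theta}. \]
Suppose further that $L\ge T,\abs{m_i},\abs{n_i}$ is a multiple of $N$, and that the summand is multiplied by a function $\omega$ of $c$ modulo $L$ with $\abs{\omega}\le1$.
Then the sum is $\ll_\epsilon L^{A}\abs{C_1C_2}^{\theta+\epsilon}$ for an absolute constant $A$.
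\end{thm}

The case $N=k=T=1$ is Theorem \ref{thm:Buttcane} for $X_1,X_2\ge1$.
The denominator $(N^2kT^2)^2$ has the effect of a density theorem for exceptional eigenvalues, such as those of \cite{BBM,Bl} for $\Gamma_0(N)$.
It is the reason that Theorem \ref{thm:Main} reaches $C_2=C_1^{2-\delta}$ without the Ramanujan--Selberg conjecture.

\subsection{The variance of classical Kloosterman sums}
We set $S(m,x;c)=0$ for $x\notin\Z$, and $S(m,n;-c)=S(m,n;c)$.
For integers $m\ne0$, $g\ge1$ and $a$, real numbers $Q,C\ge\frac12$ and a test function $W$, define
\begin{gather*}
	\cS_m(q,c)=S\paren{m,\frac{ac+q}{g};c},\qquad K=\frac{C}{gQ},\\
	V_m=\sum_{Q\le q\le2Q}\ \sum_{r\summod{gq}}\Bigl|\sum_{c\equiv r\summod{gq}}\cS_m(q,c)W(c/C)\Bigr|^2.
\end{gather*}
The main case is $g=1$, where $\cS_m(q,c)=S(m,q;c)$.
The other values of $g$ account for common factors of $c_1$ and $c_2$.

\begin{prop}
\label{prop:VarGL3}
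Uniformly in $a$ and $g$,
\[ V_m\ll_{m,\epsilon}\frac{C^{3+\epsilon}}{g^2}\paren{\frac{1}{K^2}+\frac1K+\paren{\frac{g^2C}{Q^2}}^{\frac27}}. \]
\end{prop}

\begin{prop}
\label{prop:VarGL2}
Let $q\in\N$, let $L$ be a positive multiple of $gq$, and let $1\le M\le L$.
If $b:=M^{1/2}C/L^2\ge1$, then
\[ \frac1M\sum_{0<\abs{m}\le M}\ \sum_{r\summod{L}}\Bigl|\sum_{c\equiv r\summod{L}}\cS_m(q,c)W(c/C)\Bigr|^2\ll_\epsilon\frac{C^{3+\epsilon}}{L}\,b^{-\frac{9}{16}}. \]
\end{prop}

Proposition \ref{prop:VarGL2} is a mean-square relative of the bounds in \cite{BM} and \cite[Theorem 2]{Steiner}.

\section{The long-element Kloosterman sums}

For $f\mid(c_1,c_2)$, write $d_i=c_i/f$, and for $y\bar{y}\equiv1\pmod f$ put
\[ S^{f,y}(m,n;c)=f\,S\paren{n_2,\frac{m_1d_2+n_1yd_1}{f};d_1}S\paren{m_2,\frac{m_1\bar{y}d_2+n_1d_1}{f};d_2}. \]
The next lemma is the decomposition of K{\i}ral and Nakasuji \cite{KN}; an earlier one is in \cite{BlBu}.
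We include a proof because we need to know that $y$ is the entry $\gamma_{33}$.
As usual, $E_{ij}$ denotes a matrix unit, and $u(x)=\left(\begin{smallmatrix}1&x\\&1\end{smallmatrix}\right)$.

\begin{lem}
\label{lem:KN}
We have
\[ S_{N,k,y_0}(m,n;c)=\sum_{N\mid f\mid(c_1,c_2)}\ \sum_{\substack{y\in(\Z/f\Z)^\times\\ y\equiv y_0\summod{k}}}S^{f,y}(m,n;c). \]
\end{lem}

\begin{proof}
Let $\Pi\subset SL(3,\Z)$ be the group of matrices with bottom row $(0,0,1)$.
The double cosets $\Pi\gamma\Pi$ with $(\gamma_{31},\gamma_{32})\ne(0,0)$ are classified by $f=\gcd(\gamma_{31},\gamma_{32})$ and $y=\gamma_{33}$ modulo $f$.
It suffices to show that such a double coset contributes $S^{f,y}$.

Take the representative $\sigma=\diag\paren{1,\left(\begin{smallmatrix}\bar{y}&*\\f&y\end{smallmatrix}\right)}$.
The group $\Pi\cap\sigma\Pi\sigma^{-1}$ consists of the integral matrices $v=I+\alpha E_{12}+\beta E_{13}$, and the $(1,2)$ entry of $\sigma^{-1}v\sigma$ is $\alpha\bar{y}+\beta f$.
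Embed $SL(2,\Z)$ in the upper left corner.
Then $U(\Z)\backslash\Pi\sigma\Pi/U(\Z)$ is parametrized by the products $A\sigma A'$, where
\[ A=\begin{pmatrix}a&*\\d_2&d\end{pmatrix}\in u(\Z)\backslash SL(2,\Z),\qquad A'=\begin{pmatrix}a'&*\\d_1&d'\end{pmatrix}\in SL(2,\Z)/u(\Z), \]
subject to $(A,A')\sim(Au(\alpha),u(-\alpha\bar{y}-\beta f)A')$.
Multiplying out gives $c_i=fd_i$, and when these are non-zero the Bruhat coordinates are
\[ u_{12}=\frac{a}{d_2},\quad u_{23}=\frac{d\bar{y}}{f}+\frac{a'd_2}{fd_1},\quad u'_{12}=\frac{d'}{d_1},\quad u'_{23}=\frac{a'y}{f}+\frac{dd_1}{fd_2}. \]
For given $d_1,d_2$, the classes are represented by $d$ modulo $d_2$ and $a'$ modulo $fd_1$, with $(d,d_2)=(a',d_1)=1$.
The summand is
\[ e\paren{\frac{n_2d'}{d_1}+\frac{a'(m_1d_2+n_1yd_1)}{fd_1}}e\paren{\frac{m_2a}{d_2}+\frac{d(m_1\bar{y}d_2+n_1d_1)}{fd_2}}. \]
The sum over $a'$ vanishes unless $f\mid m_1d_2+n_1yd_1$, and in either case the double sum is $S^{f,y}$.
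\end{proof}

\begin{lem}
\label{lem:Count}
For $Z\ge1$ and $H>0$,
\[ \sum_{\substack{0<\abs{c_1},\abs{c_2}\le Z\\ \abs{c_1+c_2}\le H}}\frac{\abs{S_{N,k,y_0}(m,m;c)}}{\abs{c_1c_2}}\ll_{m_1,\epsilon}\abs{m_2}Z^\epsilon\paren{\frac1N+\frac{H}{N^2k}}. \]
\end{lem}

\begin{proof}
By Weil's bound,
\[ \frac{\abs{S^{f,y}(m,m;c)}}{\abs{c_1c_2}}\ll\frac{\abs{m_2}Z^\epsilon}{f}\paren{\frac1{\abs{d_1}}+\frac1{\abs{d_2}}}, \]
and the left side vanishes unless $f\mid m_1(d_2+yd_1)$.
By symmetry it is enough to treat the term $1/\abs{d_1}$.
Given $f$ and $d_1$, we have $k\mid m_1(d_2+y_0d_1)$, which leaves $O(1+H/(fk))$ values of $d_2$.
Each of them allows $O((d_1,f))$ values of $y$.
Now use $\sum_{d\le Z}(d,f)/d\ll Z^\epsilon$, and sum over the multiples $f\le Z$ of $N$.
\end{proof}

\section{Poincar\'e series}

In this section $G=SL(d,\R)$ with $d=2$ or $3$, $U$ is its upper-triangular unipotent subgroup, $\Gamma\subset SL(d,\Z)$ is a congruence subgroup, and $[U]=(\Gamma\cap U)\backslash U$ with Lebesgue measure.
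The letters $\sigma,\tau$ denote elements of $SL(d,\Z)$ that normalize $\Gamma$.
Given a non-degenerate character $\psi$ of $[U]$, a positive diagonal matrix $\ba\in G$, and a bounded real function $h$ of compact support, define
\begin{equation}
\label{eq:Poincare}
\begin{gathered}
	P(z)=\int_{[U]}\sum_{\gamma\in\Gamma}h(\ba^{-1}u^{-1}\gamma z)\psi(u)\,du=\sum_{\gamma\in(\Gamma\cap U)\backslash\Gamma}\varphi(\gamma z),\\
	\varphi(z)=\int_Uh(\ba^{-1}u^{-1}z)\psi(u)\,du.
\end{gathered}
\end{equation}
We write $P^\sigma(z)=P(\sigma z)$.
For a function $\Psi$ on $\Gamma\backslash G$, unfolding gives
\begin{align}
\label{eq:Unfold}
	\int_{\Gamma\backslash G}P^\sigma(z)\Psi(z)\,dz=\int_Gh(x)\int_{[U]}\Psi(\sigma^{-1}u\ba x)\psi(u)\,du\,dx.
\end{align}
We will bound a sum of Kloosterman sums by the norms of two such series times an operator norm.
Grimmelt and Merikoski \cite{GM} use a scheme of this kind for the automorphic kernel of $SL(2,\R)$.

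\subsection{The spectral gap}
Let $R(F)\Psi(z)=\int_GF(x)\Psi(zx)\,dx$.
Put $\kappa=\theta$ if $d=3$ and $\kappa=2\vartheta$ if $d=2$.

\begin{lem}
\label{lem:Gap}
Let $F\in C_c(G)$ and $1<s<2/(1+\kappa)$.
If $\Psi$ is a linear combination of series $P^\sigma$, then $\norm{R(F)\Psi}_2\ll_s\norm{F}_s\norm{\Psi}_2$, uniformly in $\Gamma$.
\end{lem}

\begin{proof}
By \eqref{eq:Unfold}, $\Psi$ is orthogonal to the constants and, for $d=3$, to the Eisenstein series induced from characters of maximal parabolic subgroups, since these have no non-degenerate Whittaker coefficients.
The rest of the spectrum consists of cusp forms and unitary Eisenstein series with cuspidal data \cite{MW}.
The archimedean Langlands exponents of a cuspidal representation of $GL(2)$ or $GL(3)$ are at most $\vartheta$ or $\theta$, respectively, in absolute value (\cite{KS}, and \cite[Theorem 1]{BB} without any assumption on ramification).
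Thus each irreducible representation $\pi$ that occurs is tempered or has exponent $x\rho$ with $0<x\le\kappa$, where $\rho$ is half the sum of the positive roots.
Fix $r$ with $s<r<2/(1+\kappa)$.
The dual exponent $r'$ exceeds $2/(1-\kappa)$, so the $SO(d)$-finite matrix coefficients of $\pi$ lie in $L^{r'}(G)$; see \cite[Chapters VII and VIII]{Knapp}.

We finish as in \cite{CHH} and \cite[Section 5]{SW}.
The Kunze--Stein inequality \cite{Cowling} states that $L^p*L^2\subset L^2$ for $1\le p<2$.
Interpolating with $L^1*L^1\subset L^1$ gives $\norm{F_1*F_2}_r\le c_0\norm{F_1}_s\norm{F_2}_r$, where $c_0$ depends only on $s$ and $r$.
Let $v$ be an $SO(d)$-finite unit vector with matrix coefficient $\phi$.
By the inequalities of Jensen and H\"older,
\[ \norm{\pi(F)v}^{2\ell}\le\langle\pi(F^**F)^\ell v,v\rangle\le(c_0\norm{F}_s)^{2\ell-1}\norm{F}_r\norm{\phi}_{r'}. \]
Letting $\ell\to\infty$ gives $\norm{\pi(F)}\le c_0\norm{F}_s$ for every such $\pi$.
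\end{proof}

\subsection{Smoothing}
Let $d=3$ and $T\ge1$.
Call $z\in G$ \emph{thin} if $z=O(1)$ and its middle row is $(0,1,0)+O(1/T)$.
Products and inverses of thin matrices are thin, with larger implied constants.
They serve as an archimedean congruence subgroup, in the spirit of \cite{JN}.
Let $Y_1,\dots,Y_8$ be the matrices
\[ E_{12},\ E_{13},\ E_{31},\ E_{32},\ E_{11}-E_{33},\ T^{-1}E_{21},\ T^{-1}E_{23},\ T^{-1}(E_{22}-E_{33}), \]
each multiplied by a small absolute constant.
For $F\in C_c^\infty(G)$ we have
\[ F(z)=\int_0^1F(ze^{tY})\,dt-\int_0^1(1-t)(YF)(ze^{tY})\,dt. \]
Apply this with $Y=Y_1,\dots,Y_8$ in turn, and do the same on the left.
The map $t\mapsto e^{t_1Y_1}\cdots e^{t_8Y_8}$ embeds $[0,1]^8$ in the thin matrices, with Jacobian $\asymp T^{-3}$.
Hence
\begin{align}
\label{eq:Smoothing}
	F(z)=\sum_{i}\int_G\int_Gh_i(x)h_i'(x')F_i(x^{-1}zx')\,dx\,dx',
\end{align}
where there are $O(1)$ terms, and each $F_i$ is obtained from $F$ by at most $16$ left or right derivatives along $Y_1,\dots,Y_8$.
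The functions $h=h_i,h_i'$ are independent of $F$, are supported on thin matrices, and satisfy
\begin{align}
\label{eq:hBounds}
	h\ll T^3,\qquad\norm{h}_1\le1.
\end{align}
For $d=2$ the same holds with $T=1$ and a fixed basis of the Lie algebra, where thin means bounded.

Given two sets of data $(\ba,\psi)$ and $(\ba',\psi')$, define
\begin{align}
\label{eq:JDef}
	J_\sigma(F)=\int_{[U]}\int_{[U]}\sum_{\gamma\in\sigma\Gamma}F(\ba^{-1}u^{-1}\gamma u'\ba')\psi(u)\overline{\psi'(u')}\,du\,du'.
\end{align}
Let $P_i$ and $\tilde{P}_i$ be the series attached to $(h_i,\ba,\psi)$ and $(h_i',\ba',\psi')$.
The kernel of $R(F)$ is $\sum_{\gamma\in\Gamma}F(z^{-1}\gamma z')$, so \eqref{eq:Unfold} and \eqref{eq:Smoothing} give
\begin{align}
\label{eq:JSpectral}
	J_{\sigma\tau^{-1}}(F)=\sum_i\Bigl\langle R(F_i)\overline{\tilde{P}_i^\tau},\overline{P_i^\sigma}\Bigr\rangle.
\end{align}

\subsection{The norm of a Poincar\'e series}

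\begin{lem}
\label{lem:Norm}
Let $\Gamma=\Gamma_{N,k,1}$, $\psi=\psi_m$ and $\ba=\diag(a_1,a_2,a_3)$, with $Z:=a_3/a_1\ge1$.
If $h$ is supported on thin matrices and satisfies \eqref{eq:hBounds}, then
\[ \norm{P}_2^2\ll_{m,\epsilon}Z^{-2+\epsilon}T^2\paren{1+\frac{Z}{N^2kT^2}}. \]
\end{lem}

\begin{proof}
Conjugation by $\ba$ multiplies the measure on $U$ by $Z^{-2}$, and the thin elements of $U$ have measure $O(1/T)$.
So $\varphi\ll Z^{-2}T^2$ in \eqref{eq:Poincare}.
Put $\varphi_0=Z^2T^{-2}\varphi\ll1$.
By \eqref{eq:Unfold}, it suffices to prove for thin $x$ that
\begin{align}
\label{eq:NormGoal}
	\int_{[U]}\sum_{\gamma\in U(\Z)\backslash\Gamma}\varphi_0(\gamma u\ba x)\overline{\psi_m(u)}\,du\ll Z^\epsilon\paren{1+\frac{Z}{N^2kT^2}}.
\end{align}

Let $(r_1,r_2,r_3)$ be the bottom row of $\gamma$, and let $p_{ij}$ be the minor in the last two rows and columns $i,j$.
These two primitive vectors determine $U(\Z)\gamma$, and $r_1p_{23}-r_2p_{13}+r_3p_{12}=0$.
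The matrix $\gamma u$ has the same $r_1$ and $p_{12}$, and its other coordinates are
\begin{align*}
	r_2'&=r_2+u_{12}r_1, & r_3'&=r_3+u_{23}r_2+u_{13}r_1,\\
	p_{13}'&=p_{13}+u_{23}p_{12}, & p_{23}'&=p_{23}+u_{12}p_{13}+(u_{12}u_{23}-u_{13})p_{12}.
\end{align*}
A thin matrix has $(p_{12},p_{13},p_{23})=(-r_1,0,r_3)+O(1/T)$.
If $\varphi_0(\gamma u\ba x)\ne0$, then $\gamma u\in U\ba z\ba^{-1}$ with $z$ thin.
With $\Lambda=a_3/a_2$, this implies
\begin{equation}
\label{eq:Support}
\begin{gathered}
	r_1\ll Z,\qquad r_2'\ll\Lambda,\qquad r_3'\ll1,\\
	p_{12}+r_1\ll\frac ZT,\qquad p_{13}'\ll\frac{Z}{\Lambda T},\qquad p_{23}'-r_3'\ll\frac1T.
\end{gathered}
\end{equation}

We split \eqref{eq:NormGoal} into Bruhat cells.
Since $\varphi_0(vz)=\psi_m(v)\varphi_0(z)$ for $v\in U$, the double coset $U(\Z)\gamma U(\Z)$ contributes nothing unless
\begin{align}
\label{eq:Compat}
	\psi_m(\gamma v\gamma^{-1})=\psi_m(v)\qquad\text{for all }v\in U\cap\gamma^{-1}U\gamma.
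\end{align}
On the cells of the two simple reflections this fails for suitable $v=I+tE_{13}$.
The trivial cell contributes $O(1)$.

\emph{The cell $r_1=0$, $p_{12}\ne0$.}
Taking $v\in I+\R E_{12}$ at the monomial representative, \eqref{eq:Compat} becomes $m_1p_{12}=m_2r_2^2$.
Thus $r_2$ is a non-zero multiple of $N$ of size $O((Z/T)^{1/2})$, and the coset is determined by $r_2$, $r_3$ and $p_{23}$.
Summing the last condition of \eqref{eq:Support} over $p_{23}$ and integrating over $u_{13}\in[0,1]$ gives $O(1/T)$.
Summing the condition $r_3'\ll1$ over $r_3\equiv1\pmod k$ and integrating over $u_{23}\in[0,1]$ gives $O(1/k)$, because $k\mid r_2$.
The total is $O((Z/T)^{1/2}/(NkT))$, which is acceptable.

\emph{The cell $r_1\ne0$, $p_{12}=0$.}
Now \eqref{eq:Compat} becomes $m_2r_1=m_1p_{13}^2$.
We also have $(r_1,r_2)=(fp_{13},fp_{23})$ for a non-zero multiple $f$ of $N$.
Hence $m_1p_{13}=m_2f$ and $f\ll(Z/T)^{1/2}$, and the coset is determined by $f$, $r_3$ and $p_{23}$.
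The sum over $r_3$ and integral over $u_{13}$ give $O(1/(kT))$, by the last condition of \eqref{eq:Support}.
Since $p_{23}'\ll1$, the sum over $p_{23}$ and integral over $u_{12}$ give $O(1)$.
The total is the same as before.

\emph{The big cell.}
Its contribution is
\[ \sum_cS_{N,k,1}(m,m;c)\int_U\varphi_0(w_cu\ba x)\overline{\psi_m(u)}\,du. \]
Here \eqref{eq:Support} says that $c_1\ll Z$, $c_1+c_2\ll Z/T$, and
\[ u_{12}\ll\frac{\Lambda}{\abs{c_1}},\quad u_{23}\ll\frac{Z}{\Lambda T\abs{c_2}},\quad u_{13}\ll\frac1{\abs{c_1}},\quad c_2u_{12}u_{23}-(c_1+c_2)u_{13}\ll\frac1T. \]
The part of a box $[-X,X]\times[-Y,Y]$ on which the product of the coordinates lies in an interval of length $\ell$ has area $O(\ell\log(2+XY/\ell))$.
Applying this for each $u_{13}$, we see that the integral is $O(\log(2Z)/(T\abs{c_1c_2}))$.
Lemma \ref{lem:Count} with $H\asymp Z/T$ now gives \eqref{eq:NormGoal}.
\end{proof}

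\section{The proof of Theorem \ref{thm:Level}}
\label{sect:Level}

As in \cite{CPS,Ye,Bu2}, we use a function supported on the big cell.
Write $w_C=w\bd$, where $w$ is a signed antidiagonal permutation matrix and $\bd=\diag(\abs{C_1},\abs{C_2/C_1},1/\abs{C_2})$.
By hypothesis the entries of $\bd$ are non-increasing.
Choose $\lambda\in[0,\frac12]$ so that
\[ Z:=\abs{C_1C_2}^\lambda=\min\paren{\abs{C_1C_2}^{1/2},N^2kT^2}, \]
and put $\ba=w\bd^\lambda w^{-1}$, $\ba'=\bd^{-\lambda}$ and $\bb=\bd^{1-2\lambda}$.
The entries of $\ba$ and of $\ba'$ are non-decreasing, and $a_3/a_1=a_3'/a_1'=Z$.
The entries of $\bb$ are non-increasing, and $b_1/b_3=\abs{C_1C_2}/Z^2$.
With $t_i=c_i/C_i$ we have
\[ \ba^{-1}w_c\ba'=w\bb\bt,\qquad\bt=\diag(t_1,t_2/t_1,1/t_2). \]

Fix a smooth $\chi\ge0$, supported in $[-\frac1{10},\frac1{10}]$ and of integral $1$.
Let $\chi_T(u)=\chi(u_{12})\chi(u_{13})\chi(Tu_{23})$, and define
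\[ F(uw\bb\bt u')=\chi_T(u)\psi_m(\ba u\ba^{-1})\,\Phi(t_1,t_2)\,\chi_T(u')\psi_n(\ba'u'\ba'^{-1}), \]
with $F=0$ off the big cell.
Take $\Gamma=\Gamma_{N,k,1}$, $\sigma\Gamma=\Gamma_{N,k,y}$, $\psi=\psi_m$ and $\psi'=\psi_n$.
Unfolding \eqref{eq:JDef} gives
\begin{align}
\label{eq:JGeometric}
	J_\sigma(F)=Z^{-4}T^{-2}\sum_cS_{N,k,y}(m,n;c)\Phi(c_1/C_1,c_2/C_2).
\end{align}

We claim that $F_i\ll_{m,n}1$ in \eqref{eq:Smoothing}.
In the coordinates
\[ \xi=(u_{12},u_{13},Tu_{23},\,t_1,T(t_2-t_1),\,u_{12}',u_{13}',Tu_{23}'), \]
the function $F$ has bounded support and bounded derivatives up to order $16$.
Let $Y$ be one of $Y_1,\dots,Y_8$.
On the support, $u'$ is thin, so $u'Yu'^{-1}$ is bounded and has middle row $O(1/T)$.
Split it as $Y^-+Y^0+Y^+$ into strictly lower, diagonal and strictly upper parts.
The right derivative along $Y$ moves $u$, $\bt$ and $u'$ with velocities
\[ u\,(w\bb\bt)Y^-(w\bb\bt)^{-1},\qquad\bt Y^0,\qquad Y^+u'. \]
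Conjugation by $w\bb\bt$ sends $E_{21},E_{32},E_{31}$ to bounded multiples of $E_{23},E_{12},E_{13}$, because the entries of $\bb$ are non-increasing.
So all velocities are bounded, and those of $u_{23}$, $t_2-t_1$ and $u_{23}'$ are $O(1/T)$.
The coefficients of this vector field in the coordinates $\xi$ are polynomials in $\xi$, $1/t_1$ and $1/t_2$ of bounded degree and with bounded coefficients.
Left derivatives are treated in the same way, by splitting $u^{-1}Yu$ and moving its lower part to the right.
This proves the claim.

In Bruhat coordinates the Haar measure has density $\asymp(b_1/b_3)^2$ on the support of $F$, so that support has measure $O((b_1/b_3)^2T^{-3})$.
Lemma \ref{lem:Norm} gives $\norm{P_i}_2\|\tilde{P}_i\|_2\ll Z^{-2+\epsilon}T^2$.
By \eqref{eq:JSpectral} and Lemma \ref{lem:Gap} with $\frac1s=\frac{1+\theta}{2}+\epsilon$, the sum over $c$ in \eqref{eq:JGeometric} is
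\[ \ll Z^{2+\epsilon}T^4\paren{\frac{\abs{C_1C_2}^2}{Z^4T^3}}^{\frac{1+\theta}{2}+\epsilon}\ll\abs{C_1C_2}^{1+3\epsilon}\,T^{\frac{5-3\theta}{2}}\paren{\frac{\abs{C_1C_2}}{Z^2}}^\theta. \]
This is the first assertion.

For the second, take $\lambda=0$.
Then $F_i\ll L^{O(1)}$ with an absolute constant.
The moduli $c(\gamma)$ are polynomials in the entries of $\gamma$, so $\omega(c(\gamma))$ is constant on cosets of the principal congruence subgroup $\Gamma(L)$.
The weighted form of \eqref{eq:JGeometric} is therefore a combination, with bounded coefficients, of $L^{O(1)}$ expressions $J_\sigma(F)$ for $\Gamma=\Gamma(L)$.
The first formula in \eqref{eq:Poincare} shows that the series for this group are $O(L^3T^3)$ pointwise, so their norms are $\ll L^{O(1)}$.
We conclude from \eqref{eq:JSpectral} and Lemma \ref{lem:Gap} as before. \qed

\section{The proof of Proposition \ref{prop:VarGL3}}
\label{sect:VarGL3}

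Only the pairs $(q,r)$ with $g\mid ar+q$ contribute to $V_m$.
Such a pair has $(a,g)\mid q$, and for each such $q$ there are $(a,g)q$ classes $r$.
Hence
\begin{align}
\label{eq:Pairs}
	\#\{(q,r): Q\le q\le2Q,\ r\summod{gq},\ g\mid ar+q\}\ll Q^2.
\end{align}
Each inner sum has $O(1+K)$ terms, so Weil's bound gives
\begin{align}
\label{eq:VTrivial}
	V_m\ll Q^2(1+K)^2C^{1+\epsilon}=\frac{C^{3+\epsilon}}{g^2}\paren{1+\frac1K}^2.
\end{align}
We may therefore assume $K\ge2$ and $g^2C\le Q^2$.
In particular $1\le g\le C$.

Majorize the condition on $q$ by $W_0(q/Q)$, with a fixed smooth $W_0\ge0$ supported in $[\frac12,3]$, and open the square.
The diagonal contributes $O(Q^2KC^{1+\epsilon})=O(C^{3+\epsilon}/(g^2K))$.
The remaining terms are $2\sum_{1\le j\le3K}\cT_j$, where
\[ \cT_j=\sum_{\substack{q,c,c'\\c'-c=gqj}}\cS_m(q,c)\cS_m(q,c')W(c/C)W(c'/C)W_0(q/Q). \]

Fix $j$, and set
\[ f=g^2j,\qquad y=1+gja,\qquad\bar{y}=1-gja,\qquad T=3K/j. \]
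Then $y\bar{y}\equiv1\pmod f$.
With $q=(c'-c)/(gj)$ we have the identities
\[ \frac{ac+q}{g}=\frac{c'-\bar{y}c}{f},\qquad\frac{ac'+q}{g}=\frac{yc'-c}{f}, \]
and if these numbers are integers, then $q$ is automatically an integer.
Writing $\mathbf{m}=(1,m)$, we deduce that
\[ \cT_j=\frac1f\sum_{c,c'}S^{f,y}\bigl(\mathbf{m},\mathbf{m};(fc',-fc)\bigr)\Phi\paren{\frac{c'}{C},\frac{c}{C}}, \]
where $\Phi(t_1,t_2)=W(t_1)W(t_2)W_0(T(t_1-t_2)/3)$ is $T$-admissible for an absolute $B$.
By Lemma \ref{lem:KN} and M\"obius inversion, $S^{f,y}=\sum_d\mu(d)S_{fd,f,y}$.
Therefore
\begin{align}
\label{eq:Mobius}
	\cT_j=\frac1f\sum_{d\le2C}\mu(d)\Sigma_d,\qquad\Sigma_d=\sum_{c_1,c_2}S_{fd,f,y}\bigl(\mathbf{m},\mathbf{m};(c_1,c_2)\bigr)\Phi\paren{\frac{c_1}{fC},\frac{c_2}{-fC}}.
\end{align}

Put $D=C^{1/2}/(fT)$.
Since $fT=3g^2K$, we have $D^{-2}=9g^2C/Q^2$, independently of $j$.
Theorem \ref{thm:Level}, and Lemma \ref{lem:Count} with $H\asymp fC/T$, give respectively
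\[ \frac{\Sigma_d}{(fC)^{2+\epsilon}}\ll T^{\frac{5-3\theta}{2}}\paren{1+\frac Dd}^{4\theta},\qquad\frac{\Sigma_d}{(fC)^{2+\epsilon}}\ll\frac1{fd}+\frac{TD^2}{d^2}. \]
We use the first bound for $d\le D$ and the second for $d>D$.
As $1<4\theta<2$, this yields
\[ \cT_j\ll C^{2+\epsilon}\paren{1+fT^{\frac{5-3\theta}{2}}D^{4\theta}}\ll C^{2+\epsilon}\paren{1+g^2K(K/j)^{\frac{27}{28}}D^{4\theta}}. \]
The exponent $\frac32(1-\theta)=\frac{27}{28}$ is less than $1$, so
\[ \sum_{j\le3K}\cT_j\ll C^{2+\epsilon}\paren{K+g^2K^2D^{4\theta}}\ll\frac{C^{3+\epsilon}}{g^2}\paren{\frac gQ+\paren{\frac{g^2C}{Q^2}}^{1-2\theta}}. \]
Finally $1-2\theta=\frac27$ and $g/Q\le(g^2C/Q^2)^{1/2}\le1$. \qed

\section{The proof of Proposition \ref{prop:VarGL2}}

Let $d=2$, $\Gamma=\Gamma(L)$ and $\cG=SL(2,\Z/L\Z)$.
For $\sigma\in\cG$, $\nu,\nu'\in L^{-1}\Z$ and $c\ne0$, put
\[ S_\sigma(\nu,\nu';c)=\sum_{\substack{\gamma\in u(L\Z)\backslash\sigma\Gamma/u(L\Z)\\\gamma_{21}=c}}e\paren{\frac{\nu\gamma_{11}+\nu'\gamma_{22}}{c}}. \]
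This sum is empty unless $c\equiv\sigma_{21}\pmod L$.
It runs over $\gamma_{11},\gamma_{22}$ modulo $cL$, in prescribed classes modulo $L$, with $\gamma_{11}\gamma_{22}\equiv1+\sigma_{12}c\pmod{cL}$.
Let $c_*$ be the largest divisor of $c$ coprime to $L$.
By the Chinese remainder theorem, $S_\sigma$ is a classical Kloosterman sum of modulus $c_*$ times a sum of at most $\abs{c}/c_*$ terms.
Thus
\begin{align}
\label{eq:WeilLevel}
	\abs{S_\sigma(\nu,\nu';c)}\le\abs{c}\,\tau(c_*)(L\nu,L\nu',c_*)^{\frac12}c_*^{-\frac12}.
\end{align}

If $c\equiv r\pmod L$ and $g\mid ar+q$, then
\[ \cS_m(q,c)=\frac1{L^2}\sum_{\sigma_{21}=r}e\paren{\frac{a\sigma_{22}}{g}}S_\sigma(m,q/g;c). \]
At most $L^2$ elements of $\cG$ have a given lower left entry.
By Cauchy's inequality, the left side of the proposition is at most $E/(ML^2)$, where
\[ E=\sum_{0<\abs{m}\le M}\sum_{\sigma\in\cG}\Bigl|\sum_cS_\sigma(m,q/g;c)W(c/C)\Bigr|^2. \]

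Let $Z=L^2/M$ and $Z'=L^2$, so that $b=C/\sqrt{ZZ'}$.
Take $\ba=\diag(Z^{-1/2},Z^{1/2})$, define $\ba'$ in the same way from $Z'$, and let $\psi(u(x))=e(mx)$ and $\psi'(u(x))=e(qx/g)$.
With $\chi$ as in Section \ref{sect:Level}, define
\[ F\paren{u(x)\begin{pmatrix}&-1/(bt)\\bt\end{pmatrix}u(x')}=\chi(x)W(t)\chi(x'). \]
This function does not depend on $m$ or $\sigma$.
Unfolding gives
\[ J_\sigma(F)=\frac{\hat\chi(m/Z)\,\hat\chi(q/(gZ'))}{ZZ'}\sum_cS_\sigma(m,q/g;c)W(c/C). \]
The two Fourier transforms are $\gg1$ in absolute value, since their arguments lie in $[-1,1]$.
As $b\ge1$, the argument of Section \ref{sect:Level} shows that $F_i\ll1$.
The support of $F$ has measure $O(b^2)$, so by Lemma \ref{lem:Gap} the operator $R(F_i)$ has norm $O(b^{1+2\vartheta+\epsilon})$ on the span of the Poincar\'e series.

Fix $i$, and write $P_m$ and $\tilde{P}$ for the series in \eqref{eq:JSpectral}.
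Let $\mathbf{G}$ be the Gram matrix of the family $(P_m^\sigma)_{m,\sigma}$, and $\tilde{\mathbf{G}}$ that of $(\tilde{P}^\tau)_\tau$.
We estimate their entries by \eqref{eq:Unfold}, using $\varphi\ll Z^{-1}$.
The terms with $\gamma_{21}=0$ occur in $\langle P_m^\sigma,P_{m'}\rangle$ only if $m=m'$ and $\sigma\in\pm u(\Z/L\Z)$, and then they contribute $O(L/Z)$.
A term with $\gamma_{21}=c\ne0$ requires $c\ll Z$, and its unfolded integral over $u(x)$ is supported on $x\ll1/\abs{c}$.
By \eqref{eq:WeilLevel}, these terms contribute
\[ \ll Z^{-1+\epsilon}(m,m')^{\frac12}\sum_{\substack{0\ne c\ll Z\\c\equiv\sigma_{21}\summod{L}}}c_*^{-\frac12}. \]
The last sum has $O(Z/L)$ terms, and $\sum_{0\ne c\ll Z}1/c_*\ll L^\epsilon$.
Since $\langle P_m^\sigma,P_{m'}^\tau\rangle$ depends only on $m$, $m'$ and $\sigma\tau^{-1}$, Cauchy's inequality bounds the Hilbert--Schmidt norm by
\[ \norm{\mathbf{G}}_{HS}^2\ll\abs{\cG}Z^{-2}L^\epsilon\paren{ML^3+M^2L^2\frac ZL}\ll\abs{\cG}Z^{-2}ML^{3+\epsilon}. \]
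In the same way $\|\tilde{\mathbf{G}}\|_{HS}^2\ll\abs{\cG}Z'^{-2}L^{3+\epsilon}$, because $Lq/g$ is coprime to $c_*$.

H\"older's inequality for Schatten norms gives
\[ \|X^*R\tilde{X}\|_{HS}^2\le\norm{R}^2\norm{X^*X}_{HS}\|\tilde{X}^*\tilde{X}\|_{HS}. \]
Apply this to each term of \eqref{eq:JSpectral}, regarded as a matrix with rows $(m,\sigma)$ and columns $\tau$.
Each value of $\sigma\tau^{-1}$ occurs $\abs{\cG}$ times, so
\[ \frac{\abs{\cG}E}{(ZZ')^2}\ll b^{2+4\vartheta+\epsilon}\,\frac{\abs{\cG}M^{1/2}L^{3+\epsilon}}{ZZ'}. \]
Hence $E/(ML^2)\ll C^{2+\epsilon}LM^{-1/2}b^{4\vartheta}=C^{3+\epsilon}L^{-1}b^{4\vartheta-1}$, and $1-4\vartheta=\frac9{16}$. \qed

\section{The proofs of Theorems \ref{thm:Main} and \ref{thm:Wall} and Corollary \ref{cor:Primes}}
\label{sect:Main}

By Lemma \ref{lem:KN}, replacing $c$ by $-c$ amounts to changing the signs of $m_2$ and $n_2$, and replacing $(m,n)$ by $(-m,-n)$ has no effect.
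So from now on we work with $S_{1,1,1}(m,n;c)$ and assume $n_1>0$.
We also absorb the factor $C_2/c_2$ into $W$.

Insert Lemma \ref{lem:KN} into $\cA$, and consider the term $S^{g,y}$, where $g\le2C_1$ and $c_i=gd_i$.
Put
\[ a=m_1\bar{y},\qquad q=n_1d_1,\qquad Q=\frac{n_1C_1}{g},\qquad C=\frac{C_2}{g},\qquad\text{so that}\quad K\asymp\frac{C_2}{gC_1}. \]
The second Kloosterman sum in $S^{g,y}$ is $\cS_{m_2}(q,d_2)$.
The class of $d_2$ modulo $gq$ determines $c_2$ modulo $c_1$.
It also determines the first Kloosterman sum, which is $O(d_1^{1/2+\epsilon})$.
By Cauchy's inequality and \eqref{eq:Pairs},
\begin{align}
\label{eq:Cauchy}
	C_1C_2\,\cA(C_1,C_2)\ll\sum_{g}\ \sum_{y\in(\Z/g\Z)^\times}g\paren{\frac{C_1}{g}}^{\frac12+\epsilon}Q\,V_{m_2}^{1/2}.
\end{align}
Consequently, a bound $V_{m_2}\ll C^{3+\epsilon}g^{-2}\Delta_g^2$ that is uniform in $a$ implies
\begin{align}
\label{eq:gSum}
	\cA(C_1,C_2)\ll(C_1C_2)^{\frac12+\epsilon}\sum_{g\le2C_1}\frac{\Delta_g}{g^2}.
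\end{align}
The same implication holds for averages over $m_2$.

Proposition \ref{prop:VarGL3} allows
\[ \Delta_g=\frac{gC_1}{C_2}+\paren{\frac{gC_1}{C_2}}^{\frac12}+\paren{\frac{g^3C_2}{C_1^2}}^{\frac17}, \]
and \eqref{eq:gSum} gives the first case of Theorem \ref{thm:Main}.

Next suppose $1\le M\ll C_1$, and apply Proposition \ref{prop:VarGL2} to each $q$ with $L=\lceil M/C_1\rceil gq\asymp C_1$.
Then $b\asymp M^{1/2}C_2/(gC_1^2)$.
If $b\ge1$ for all $q\in[Q,2Q]$, the average of $V_{m_2}$ over $0<\abs{m_2}\le M$ is $O(C^{3+\epsilon}g^{-1}b^{-9/16})$.
Otherwise $b\ll1$, and we use \eqref{eq:VTrivial}.
That bound holds uniformly on average over $m_2$, since $\sum_{1\le m\le M}(m,c)\le M\tau(c)$.
In both cases we may take
\[ \Delta_g=\frac{gC_1}{C_2}+g^{\frac12}\paren{\frac{gC_1^2}{M^{1/2}C_2}}^{\frac9{32}}. \]
As $\frac12+\frac9{32}<1$, the sum of the second term in \eqref{eq:gSum} converges.
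The first term contributes $O(C_1^{1+\epsilon}/C_2)$ to that sum, which is acceptable because $M\ll C_1\le C_2$.
This proves Theorem \ref{thm:Wall}.
Taking $M=\abs{m_2}$ proves the second case of Theorem \ref{thm:Main}.

For Corollary \ref{cor:Primes}, let $\beta>0$ be small.
By \eqref{eq:Stevens}, the terms with $c_1\le xy^{-\beta}$, and the terms with $c_2\le y$ in any interval of length $O(y^{1-\beta})$, contribute $O(x^{3/2}y^{3/2-\beta+\epsilon})$.
With this error we may replace the cutoff $c_2\le y$ by a sum of $O(\log2y)$ weights $y^{16\beta}W(c_2/C_2)$, where $W$ is a test function and $y^{1-\beta}\le C_2\le y$.
We also split $c_1$ into dyadic ranges with $xy^{-\beta}\le C_1\le x$.
If $\beta$ is small in terms of $\delta$, then Theorem \ref{thm:Main} saves a factor $y^{\delta'}$ in each range, where $\delta'>0$ depends only on $\delta$.
Choosing $\beta<\delta'/17$ completes the proof. \qed

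\section{The proof of Theorem \ref{thm:Balanced}}

Let $I(c_1)$ be the sum in the theorem.
By Markov's inequality, it suffices to prove
\begin{align}
\label{eq:BalancedGoal}
	\sum_{c_1}\abs{I(c_1)}\ll(C_1C_2)^{\frac32+\epsilon}C_2^{-\frac32\eta},
\end{align}
where $O(\eta C_1)$ values of $c_1\in[C_1,2C_1]$ may be omitted.
If $C_2/C_1\ge C_2^{3\eta}$ and $\eta_0$ is small, this follows from Theorem \ref{thm:Main}.
So assume $C_2/C_1<C_2^{3\eta}$.
We lengthen the progressions by removing a prime $p$ from their modulus.
We claim that there are absolute constants $A,\delta>0$ such that, for primes $C_2^{3\eta}\le p\le C_1^{1/2}$,
\begin{align}
\label{eq:OnePrime}
	\sum_{\substack{C_1\le c_1\le2C_1\\p\,\|\,c_1}}\abs{I(c_1)}\ll(C_1C_2)^{\frac32+\epsilon}\paren{p^{-\frac32}+p^AC_2^{-\delta}}.
\end{align}

Apply Lemma \ref{lem:KN}, and note that each term $S^{g,y}$ is $O((C_1C_2)^{1/2+\epsilon})$.
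Fix $c_1$ and $g\mid c_1$, and let $\ell=(n_1d_1,g)$.
A non-zero term has $\ell\mid m_1d_2$, and each $d_2$ allows at most $\ell$ values of $y$.
Hence there are $O(C_2/g)$ non-zero terms.
Also, $O(C_2/p)$ pairs $(y,d_2)$ have $p\mid d_2$.
Thus the terms with $g\ge p^{1/2}$ or $p\mid d_2$ are acceptable in \eqref{eq:OnePrime}.

In the remaining terms write $d_1=pb$ and $d_2=c$, so that $p\nmid gbc$.
Since $C_1$ is large, $p$ divides none of the indices.
Choose $a$ with $pa\equiv m_1\bar{y}\pmod g$, and put
\[ q=n_1b,\qquad Q=\frac{n_1C_1}{gp},\qquad C=\frac{C_2}{g},\qquad\text{so that}\quad\frac pg\ll K\ll p^2. \]
The second Kloosterman sum in $S^{g,y}$ is $\cS_{pm_2}(q,c)$.
With $x=(m_1c+n_1ypb)/g\in\Z$, the first is
\[ S(n_2\bar{p}^2,x;b)\,S(n_2\bar{b}^2,x;p). \]
The factor of modulus $b$ is $O(b^{1/2+\epsilon})$ and is constant on the classes of $c$ modulo $gq$.
The factor of modulus $p$ is $2p^{1/2}\omega(q,c)$, where $\omega$ is real, is bounded by $1$, and depends only on $q$ and $c$ modulo $p$.
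We set $\omega(q,c)=0$ when $p\mid qc$.
The argument of Section \ref{sect:Main} now bounds these terms by the right side of \eqref{eq:Cauchy}, with the present $Q$, and with $V_{m_2}$ replaced by the variance $V^\omega$ formed from $\omega(q,c)\cS_{pm_2}(q,c)$.

We open $V^\omega$ as in Section \ref{sect:VarGL3}.
The diagonal is again $O(C^{3+\epsilon}/(g^2K))$, uniformly in $p$ because $p\nmid c$.
In \eqref{eq:Mobius}, the sum $\Sigma_d$ acquires the factor $\omega(q,c)\omega(q,c')$.
Extended by zero, this is a function of the moduli $(fc',-fc)$ with period $fgjp$.
All of $g$, $j$, $f$, $T$ and $pm_2$ are $\ll p^{O(1)}$.
So the second part of Theorem \ref{thm:Level} and Lemma \ref{lem:Count} give
\[ \Sigma_d\ll p^{O(1)}C^{2+\epsilon}\min\paren{d^{O(1)}C^{2\theta},\ \frac1d+\frac{C}{d^2}}. \]
We use the first bound for $d$ up to a small fixed power of $C$, and the second for larger $d$.
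Since $2\theta<1$, the off-diagonal terms are $O(p^{O(1)}C^{3-2\delta})$ for an absolute $\delta>0$.
Substituting in \eqref{eq:Cauchy}, we obtain
\[ (C_1C_2)^{\frac32+\epsilon}\Bigl(\frac1p\sum_g\frac{1}{g^2}\Bigl(\frac gp\Bigr)^{\frac12}+p^{O(1)}C_2^{-\delta}\Bigr), \]
which proves \eqref{eq:OnePrime}.

Let $\beta=\min(\frac1{10},\frac{\delta}{2A+2})$.
If $\eta_0$ is small, summing \eqref{eq:OnePrime} over the primes in $[C_2^{3\eta},C_2^\beta]$ gives \eqref{eq:BalancedGoal} for those $c_1$ that are exactly divisible by one of these primes.
By an upper-bound sieve and Mertens' theorem, $O(\eta C_1/\beta)$ values of $c_1$ have no prime factor in this interval.
Only $o(C_1)$ values are divisible by the square of such a prime.
As $\beta$ is absolute, the theorem follows. \qed

\end{document}
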